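\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The purity of weakly separated set-systems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purity conjecture of Leclerc and Zelevinsky \cite{LZ}, in its Grassmannian form, says that all maximal weakly separated systems of $r$-element subsets of $[n]$ have $r(n-r)+1$ members. It was proved by Danilov, Karzanov and Koshevoy \cite{DKK1} and by Oh, Postnikov and Speyer \cite{OPS}. The latter identified these systems with reduced plabic graphs, and hence with clusters of Pl\"ucker coordinates \cite{Sc}. Purity was then established for the exterior of a necklace \cite{DKK2}, for generalized necklaces \cite{DKK3}, and in other settings \cite{FaG,Ga,GP,Ka}. In all these results the ground set is finite, and the plabic graphs involved lie in a disk.

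For $r=2$, purity says that non-crossing diagonals of a polygon extend to a triangulation. This remains true on every marked surface. Fock and Goncharov \cite{FG} attached a cluster structure to such a surface for every $r$, and plabic graphs on surfaces and their moves are studied in \cite{GK,Go,GG,Li}. These works start from a graph. They do not tell when a pairwise compatible family of labels comes from one.

In this paper we prove purity on surfaces, for every $r$. The ground set becomes an infinite subset of the boundary of the universal cover, and the systems are invariant under the fundamental group. Theorem~1 treats marked surfaces. For instance, for a surface of Euler characteristic $\chi$ with $n$ marked points on the boundary, every maximal system of $r$-element sets consists of
$$rn-\chi\,(r^2-1)$$
orbits. Theorem~2 treats closed hyperbolic surfaces with a filling family of geodesics. As a consequence of Theorem~1, we find exactly when determinant functions on the Fock--Goncharov space of a surface without punctures lie in a common cluster (Theorem~3).

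The finite theorem does not give these results directly, because a set added to an invariant system need not be separated from its own translates. Our main tool is an exchange lemma (Lemma~2), which lets us pass canonically from a separated system to a system of smaller sets. The passage in the opposite direction is Galashin's construction \cite{Ga}, used in \cite{BW,OlS} to study flips in a disk.

\section{Preliminaries}

Let $P$ be a cyclically ordered set, drawn clockwise on a circle. Clockwise arcs are denoted by $[i,j]$, $(i,j]$, and so on. A \emph{vector} is a finitely supported function $a:P\to\mathbb Z$. Its \emph{level} is the sum of its entries, and $|a|_1$ is the sum of their absolute values. Finite sets are identified with $0,1$-vectors. We abbreviate $a\pm e_i$ to $a\pm i$, where $e_i$ is the unit vector. For $i\ne j$, the vectors $a$ and $a-i+j$ are \emph{neighbors}.\medskip

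{\bf Definition.} Vectors $a,b$ are \emph{separated} if there is no cyclically ordered quadruple $i,j,k,l$ such that $a-b$ is positive at $i,k$ and negative at $j,l$. A system of vectors is \emph{separated} if any two of its members are.\medskip

For sets of equal size this is the weak separation of \cite{LZ}, and for arbitrary sets it is the chord separation of \cite{Ga}.

Vectors can be turned into sets. Replace each $p\in P$ by a block of consecutive elements $(p,t)$, with $t$ increasing clockwise, and replace $a$ by $\{(p,t):t\le a(p)\}$. For finitely many vectors, finitely many elements suffice. We call this \emph{unfolding}. Conversely, any set is \emph{folded} to a vector by counting its elements in each block. Both operations preserve separation.

We recall the finite results that we use. Take points $\xi_1,\ldots,\xi_n$ clockwise on a circle, and put $\xi(X)=\sum_{i\in X}\xi_i$. The \emph{plabic tiling} $T(\mathcal C)$ of a separated system $\mathcal C\subset\binom{[n]}r$ has vertices $\xi(X)$, $X\in\mathcal C$. For a fixed $K$, the members of the form $K+i$ span a white cell if there are at least three of them. Similarly, the members of the form $L-i$ span a black cell. Neighbors lying in no common cell are joined by an edge.\medskip

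{\bf Fact 1} \cite{OPS,Po}. {\em $T(\mathcal C)$ is a polygonal complex embedded in the plane. If $\mathcal C$ is maximal, it fills a polygon and is dual to a reduced plabic graph. Conversely, the face labels of any reduced plabic graph are distinct and form a separated system, whose tiling is dual to the graph with its unicolored edges and bivalent vertices contracted.}\medskip

{\bf Fact 2} \cite{Ga}. {\em Every separated system in $2^{[n]}$ extends to one in which each level is maximal, and which contains $X\cap Y$ and $X\cup Y$ for every edge $XY$ of the tiling of each level.}\medskip

{\bf Fact 3} (\cite{BKM}, the existence of insincere paths). {\em Let $X,Y$ belong to a maximal separated $\mathcal C\subset\binom{[n]}r$. For some cyclic shift of the order on $[n]$, there is a path from $X$ to $Y$ in $T(\mathcal C)$ each step of which replaces an element by a smaller one.}\medskip

{\bf Fact 4} (conjectured in \cite{DKK2}, proved in \cite{DKK3}; see also \cite{OS}). {\em Let $Z$ be a simple cycle in a plabic tiling, and let $X,Y\in\binom{[n]}r$ be separated from its vertices. If $\xi(X)$ is inside $Z$ and $\xi(Y)$ is outside, then $X$ and $Y$ are separated.}\medskip

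Let $a\ne g$ be separated vectors of the same level. There is a unique arc $I(a,g)=[q,p]$ that contains the support of $g-a$, has its ends in this support, and has the positive entries of $g-a$ before the negative ones. Put
$$h_{ag}(x)=\sum_{y\in[q,x]}(g-a)(y),\qquad h_{aa}=0.$$
Thus $h_{ag}$ is the function with jumps $g-a$ and minimum zero. It is positive exactly on $[q,p)$.

A vector $c$ of the same level, separated from $a$ and $g$, lies \emph{between} $a$ and $g$ if $h_{ac}\le h_{ag}$. Equivalently, the circle can be cut so that both $c-a$ and $g-c$ have their positive entries first.\medskip

{\bf Lemma 1.} {\em Let $a\ne g$ be members of equal level in a finite separated system $\mathcal M$. Then $I(a,g)$ contains elements $j,i$, with $j$ strictly before $i$, such that $a-i$, $a+j$ and $a-i+j$ are separated from $\mathcal M$. If all members of $\mathcal M$ are nonnegative, we can have $a(i)>0$.}\medskip

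{\em Proof.} Unfold $\mathcal M$, using only $t\ge1$ in the nonnegative case. Extend it by Fact~2, and join $a$ to $g$ by Fact~3. Each step adds the indicator of an arc to $h$, and these indicators sum to $h_{ag}$. So the first step moves an element backwards within $I(a,g)$. This element changes its block, since $a$ fills an initial segment of every block. Folding back gives the assertion. \hfill$\Box$

\section{Surfaces and related set-systems}

Let $\Sigma$ be a connected oriented surface and $\Gamma=\pi_1(\Sigma)$. In both settings below, $\Gamma$ acts on a cyclically ordered set $P$ and on a set $\mathcal D_r$ of vectors of level $r$.\medskip

{\bf Definition.} A \emph{maximal system} is an inclusion-wise maximal $\Gamma$-invariant separated subsystem of $\mathcal D_r$. We call $\mathcal D_r$ \emph{pure} if all maximal systems consist of the same finite number of orbits. This number is the \emph{rank} of $\mathcal D_r$.\medskip

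Two maximal systems differ by a \emph{mutation} if one is obtained from the other by replacing the orbit of $K+i+k$ by that of $K+j+l$. Here $i,j,k,l$ are cyclically ordered, and $K+i+j$, $K+j+k$, $K+k+l$, $K+l+i$ belong to both systems.

We describe plabic graphs by their strands, as in \cite{Po,Th,Go}. A \emph{diagram} on $\Sigma$ is a finite family of oriented curves in general position, each closed or with ends on the boundary. Its regions carry integer \emph{levels}, which increase by one when a curve is crossed from right to left. The lifts of the curves to the universal cover are the \emph{strands}. A diagram is \emph{reduced} if the strands are simple and not closed, and any two of them pass their common points in opposite orders.

A diagram is \emph{alternating of level $r$} if its regions have levels $r-1$, $r$, $r+1$ only. They are then called \emph{white regions}, \emph{faces} and \emph{black regions}, respectively. The white and black regions are the vertices of a plabic graph, and the crossings are its inner edges. Every strand will be assigned to a point of $P$. The \emph{label} of a region of the cover has as its $p$-th entry the number of strands of $p$ having the region on their left.\medskip

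{\em Marked surfaces.} Take a compact surface with a nonempty finite set of marked points, at least one on each boundary component. The inner marked points are the \emph{punctures}, and $\Sigma$ is obtained by deleting them. We exclude the sphere with at most two punctures, and the classical case of a disk without punctures.

The lifts of the marked points form a subset $P$ of the boundary circle of the universal cover. Fix $r\ge1$. Give each marked point a capacity $d_p\in\{1,\ldots,r\}$, with $d_p=r$ for the punctures. Let $\mathcal D_r$ consist of the vectors of level $r$ with $0\le a(p)\le d_p$ for all $p$.\medskip

{\bf Theorem 1.} {\em Let $\Sigma$ be a marked surface with $n_0$ punctures. Then $\mathcal D_r$ is pure, of rank
$$\sum_{p\in\partial\Sigma}\left(rd_p-\binom{d_p}2\right)+n_0-\chi(\Sigma)(r^2-1),$$
where the sum is over the marked points on the boundary. Every maximal system is the set of face labels of a reduced alternating diagram on $\Sigma$. Any two maximal systems are connected by mutations.}\medskip

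{\bf Example.} Suppose there are $n$ marked points, no punctures, and all $d_p=1$. Then $\mathcal D_r=\binom Pr$, and the rank is $rn-\chi(r^2-1)$. For $\chi=1$ this formula becomes $r(n-r)+1$. For $r=2$ it counts the edges of an ideal triangulation.\medskip

{\em Closed surfaces.} Let $\Sigma$ be a closed hyperbolic surface. Let $\Lambda$ be a finite family of oriented primitive closed geodesics, with repetitions allowed. We assume that $\Lambda$ is homologous to zero and \emph{fills} $\Sigma$, that is, cuts it into disks.

An oriented lift of a member of $\Lambda$ is determined by its forward endpoint. So these lifts form a cyclically ordered set $P$. Let $\mu(p)$ be the multiplicity of $p$. For a point $z$ lying on no lift, put $v_z(p)=\mu(p)$ if $z$ is on the left of $p$, and $v_z(p)=0$ otherwise.

Fix such a point $z_0$. In this setting a vector means an integer function $a$ with $a-v_{z_0}$ finitely supported, and its level is that of $a-v_{z_0}$. Section~2 still applies, since only differences matter. The level is $\Gamma$-invariant because $\Lambda$ is homologous to zero. Let $\mathcal D_r$ consist of the vectors of level $r$ with $0\le a\le\mu$.\medskip

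{\bf Theorem 2.} {\em For such $\Sigma$ and $\Lambda$ and every $r\in\mathbb Z$, the system $\mathcal D_r$ is pure. Every maximal system is the set of face labels of a reduced alternating diagram whose curves are homotopic to those of $\Lambda$.}\medskip

The rank is given by formula (1) in Section~7. We prove the two theorems in Sections 5--7, after deriving a consequence of the first.

\section{Determinants and clusters}

Let $\Sigma$ have no punctures and at least two marked points. Let $r\ge2$, and let all $d_p=r$. The space $\mathcal A$ of \cite{FG} parametrizes twisted $SL_r$-local systems on $\Sigma$ with a decorated flag at each marked point. On the cover this gives forms $v_1(p)\wedge\cdots\wedge v_t(p)$ for $p\in P$ and $t\le r$.

For $a\in\mathcal D_r$, let $\Delta_a$ be the determinant obtained by multiplying the forms of degrees $a(p)$ in cyclic order, with the sign convention of \cite{FG}. It depends only on the orbit of $a$, and $\Delta_{re_p}=1$.

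Fix an ideal triangulation. The vectors supported on the vertices of a single lifted triangle form a separated system $\mathcal C_0$. It is maximal, as its number of orbits is the rank in Theorem~1. Its nonconstant determinants form the initial cluster of $\mathcal A$. We count frozen variables as members of clusters.\medskip

{\bf Theorem 3.} {\em Let $a_1,\ldots,a_m\in\mathcal D_r$, none of the form $re_p$. The functions $\Delta_{a_1},\ldots,\Delta_{a_m}$ lie in a common cluster of $\mathcal A$ if and only if $\Gamma a_1\cup\ldots\cup\Gamma a_m$ is separated. In particular, $\Delta_{a_1}$ belongs to a cluster if and only if $a_1$ is separated from its translates.}\medskip

{\em Proof.} Give each maximal system the quiver dual to its plabic graph. For $\mathcal C_0$ this is the quiver of \cite{FG}. By Theorem~1, the `if' part follows once we know that a mutation of systems is a mutation of seeds.

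On the cover, $a=K+i+k$ has exactly four arrows. They go alternately to and from $K+i+j$, $K+j+k$, $K+k+l$, $K+l+i$. Replacing $a$ by $K+j+l$ mutates the quiver, and the exchange relation is the three-term Pl\"ucker relation \cite{Sc,OPS}. None of the four vectors is a translate of $a$. So the mutation descends to $\Sigma$, provided that no two consecutive ones are translates of each other.

Suppose that $b=K+i+j$ and $\gamma b=K+j+k$. Then $\gamma b-b=e_k-e_i$. Since $\Gamma$ acts freely on $P$, it follows that $b=\{i,\gamma i,\ldots,\gamma^{r-1}i\}$, $k=\gamma^ri$, and $j=\gamma^ti$ with $0<t<r$. Now $a-\gamma a$ has signs $+,-,+,-$ at $i,\gamma^ti,\gamma^{t+1}i,\gamma^{r+1}i$. These points follow one another around the circle. This contradicts the separation of $a$ and $\gamma a$.

Conversely, suppose that $\Delta_a,\Delta_b$ lie in a common cluster (possibly $\Delta_a=\Delta_b$), but $a,b$ are not separated. Take a finite polygon of the lifted triangulation whose vertices include both supports. Unfold the members of $\mathcal C_0$ in this polygon, and extend them to a maximal separated system of sets. This gives a cluster $(x,y)$ of a Grassmannian \cite{Sc,OPS}, where $x$ consists of the old determinants.

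The product of two non-separated Pl\"ucker coordinates is a sum of at least two Temperley--Lieb immanants. Each of them is an integer polynomial in Pl\"ucker coordinates and is positive on the totally positive Grassmannian \cite{RS,La}. So there is an integer Laurent polynomial $f(x,y)$ with
$$0<f<\Delta_a\Delta_b\qquad\text{whenever } x,y>0.$$
The right-hand side depends on the flags only, hence on $x$ only. A Laurent polynomial bounded on the positive orthant is constant, so $f$ does not depend on $y$. Thus $f$ is an invariant polynomial function of the flags, and defines a regular function on $\mathcal A$.

Such a function is a Laurent polynomial in every cluster \cite{IOS}. The coefficients of $f$ are integers in the initial cluster, and they stay integers under mutations, by Gauss's lemma. Set all variables of the cluster containing $\Delta_a,\Delta_b$ equal to $1$. Then $f$ is an integer strictly between $0$ and $1$, which is impossible. \hfill$\Box$

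\section{Lowering a separated system}

In this section $\mathcal M$ is a separated system whose members have level $r$ or $r-1$. A vector is \emph{free} if it is separated from $\mathcal M$. For $a\in\mathcal M$ of level $r$, an element $i$ is \emph{removable} from $a$ if $a-i$ is free. When working with nonnegative vectors, we also require $a(i)>0$.

For $c\in\mathcal M$, the vectors $a-i$ and $c$ fail to be separated exactly when three conditions hold: $a-c$ vanishes at $i$, its nearest nonzero entries on both sides of $i$ are positive, and it has a negative entry. We then say that $c$ \emph{blocks} $(a,i)$.\medskip

{\bf Definition.} Let $i$ be removable from $a$ and $j$ from $a'$, where $a\ne a'$ and $i\ne j$. The pair $(a,i)$ is \emph{dominated} by $(a',j)$ if the arc $[i,j]$ is disjoint from $I(a,a')$.\medskip

{\bf Lemma 2.} {\em Let $i$ be removable from $a$ and $j$ from $a'$.

{\rm(a)} If $a-i$ and $a'-j$ are not separated, then one of the pairs $(a,i)$, $(a',j)$ is dominated by the other.

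{\rm(b)} If $(a,i)$ is dominated by $(a',j)$, then $j$ is removable from $a$, and $i$ from $a'$.}\medskip

{\em Proof.} (a) Put $d=a-a'$. Each of $d$, $d-i$, $d+j$ has at most two sign changes around the circle, while $d-i+j$ has more. Hence $i\ne j$ and $d\ne0$. If $d(i)\ne0$, the signs of $d-i+j$ would form a subsequence of those of $d+j$. So $d(i)=0$, and similarly $d(j)=0$.

Inserting only the minus at $i$, or only the plus at $j$, creates no new sign change. Therefore both are inserted between the same two consecutive nonzero entries of $d$. The four signs read $+,-,+,-$ or $-,+,-,+$. These are the two cases of domination.

(b) Suppose that $c$ blocks $(a,j)$. The last nonzero entry of $a-c$ before $j$ is positive. It lies in $[i,j)$, for otherwise $c$ would block $(a,i)$. Consider
$$a'-c=(a-c)+(a'-a).$$
It agrees with $a-c$ on $[i,j]$. The first nonzero entry after $j$ is positive for both summands. Hence it is positive for $a'-c$, and it lies outside $[i,j]$. So $a'-c$ has two positive entries. Its level is at most $1$, so it also has a negative one. Thus $c$ blocks $(a',j)$, a contradiction.

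Since also $a(j)=a'(j)$, the element $j$ is removable from $a$. The second assertion follows by reversing the circle. \hfill$\Box$\medskip

{\bf Lemma 3.} {\em Let $a\ne g$ be members of level $r$, with $I(a,g)=[q,p]$. Let $i$ be the last element of $(q,p]$ removable from $a$. If $(a,i)$ is dominated by $(a',j)$, then $a'$ lies between $a$ and $g$, $a'\ne g$, and $I(a,a')\subset[q,i)$.}\medskip

{\em Proof.} By Lemma 2(b), $j\notin(i,p]$, so $p\in[i,j)$. Cut the circle just after $p$. Then $a'-a$ has its positive entries first.

The vector $g-a'$ agrees with $g-a$ on $[i,j]$, so it is negative at $p$. We claim that its next nonzero entry is positive. If that entry lies in $(p,j]$, it is at $q$. If it lies beyond $j$ and is negative, then $g$ blocks $(a',j)$. This proves the claim, so $g-a'$ also has its positive entries first.

Thus $a'$ is between $a$ and $g$. The arc $I(a,a')$ lies in $[q,p]$ and avoids $[i,p]$. \hfill$\Box$\medskip

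Say that a system $\mathcal C$ of nonnegative vectors \emph{lies over} a system $\mathcal B$ if for each $a\in\mathcal C$ with at least two nonzero entries there are $i\ne j$ with $a-i,\,a-j\in\mathcal B$.\medskip

{\bf Proposition 1.} {\em On a marked surface, every invariant separated system $\mathcal C\subset\mathcal D_r$, $r\ge2$, lies over an invariant separated system $\mathcal B\subset\mathcal D_{r-1}$.}\medskip

{\em Proof.} Let $\mathcal M$ be $\mathcal C$ together with all vectors $re_s$, $s\in P$. This system is separated. Let $\mathcal B$ consist of the vectors $a-i$ such that $a\in\mathcal C$, $i$ is removable from $a$, and $(a,i)$ is not dominated. Then $\mathcal B$ is invariant, and it is separated by Lemma~2(a).

Let $a\in\mathcal C$, $g\in\mathcal M$, $g\ne a$, and $I(a,g)=[q,p]$. We claim that $(q,p]$ contains an $i$ with $a-i\in\mathcal B$. We use induction on the number of nonzero entries of $a$ in $(q,p]$.

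Choose a blocking vector for each non-removable element of the support of $a$. Lemma~1, applied to these vectors together with $a$ and $g$, gives a removable element in $(q,p]$. Take the last one. If it is not dominated, we are done. Otherwise we apply the induction hypothesis to the pair $a,a'$ of Lemma~3.

If $a$ has two nonzero entries, we can take $g=re_s$ for any $s$. Then $q=s$, so the claim gives an element $i\ne s$. Hence there are at least two such elements. \hfill$\Box$

\section{Proof of Theorem 1}

{\em Raising a region.} Call a region $U$ of a diagram \emph{low} if it lies on the right of all its sides. Let its level be $\lambda$. We use four moves.
\begin{itemize}
\item[(M1)] Take a simple arc in $U$ whose lift joins two different sides. Push these sides across each other along the arc. This cuts $U$ and creates a bigon of level $\lambda+2$.
\item[(M2)] If $U$ is a bigon, pull its sides apart.
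\item[(M3)] If $U$ is a triangle, move one side over the opposite corner. The new triangle has level $\lambda+3$.
\item[(M4)] If $U$ contains a boundary interval whose lift joins two different sides, exchange the two ends of curves bounding it. This creates one crossing and a region of level $\lambda+2$.
\end{itemize}
The labels of all regions other than $U$ survive. The next lemma is essentially contained in \cite[Section~4]{Th}.\medskip

{\bf Lemma 4.} {\em In a reduced diagram, different sides of a low region of the cover belong to different strands. The moves {\rm(M1)--(M4)} keep the diagram reduced.}\medskip

{\em Proof.} Suppose two sides lie on a strand $\sigma$, and join them by an arc in the region. This arc and a piece of $\sigma$ bound a disk on the right of $\sigma$. At the end of the earlier side another strand enters this disk. It can leave only through a later point of $\sigma$, contrary to reducedness.

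The moves (M2) and (M3) clearly preserve reducedness, and (M4) is (M1) with one of the two crossings pushed off the surface. Consider one lift of (M1), along an arc from $u\in\sigma$ to $v\in\tau$. We must exclude an old crossing $x$ that follows $u$ on $\sigma$ and follows $v$ on $\tau$. (A crossing preceding both is treated in the same way.)

The arc and the pieces $\sigma[u,x]$, $\tau[v,x]$ would bound a triangle. The arc is on the right of both strands, so one of them reaches its corner $u$ or $v$ from inside the triangle. It entered through the piece of the other strand. That crossing precedes $x$ on both strands, a contradiction. \hfill$\Box$\medskip

To \emph{raise} a low region $U$, first apply (M4) to all its boundary intervals. If $U$ is now a bigon, apply (M2). Otherwise regard $U$ as a marked surface: its sides are the marked points (punctures, if they are closed curves), and its corners are the boundary segments. Choose an ideal triangulation, apply (M1) along its arcs, and apply (M3) to all the resulting triangles. The region $U$ disappears, and the new regions have levels $\lambda+2$ and $\lambda+3$.

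A triangulation exists unless $U$ is a disk with fewer than two corners or an annulus without corners. Reducedness excludes the first case. In the diagrams below, the second could occur only on the twice punctured sphere.\medskip

{\em Standard diagrams.} The standard diagram of level $1$ consists of one small arc or loop around each marked point, with the point on its left. A standard diagram of level $m+1\le r$ is obtained from one of level $m$ in two steps. First raise all white regions. Then add a new innermost arc or loop around each marked point with $d_p>m$. Each strand is assigned to the point around which it was created.

The move (M4) is always permitted here. Indeed, the left side of a lifted arc is compact and the cover is not, so a single strand and a boundary interval cannot bound a low region. By induction, a standard diagram of level $m$ has the following properties.
\begin{itemize}
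\item It is reduced and alternating of level $m$. Its boundary intervals have levels $m-1$ and $m$ in turn.
\item The strands of one point are disjoint and nested.
\item The terminal ends of the strands follow the cyclic order of $P$, because (M4) exchanges a terminal end with an initial one.
\item For $m\ge2$, its white regions correspond to the faces of the preceding diagram and have the same labels. Its black regions are triangles.
\end{itemize}

A face of the cover with a nontrivial stabilizer has a label fixed by some $\gamma\ne1$. This label must be $me_p$ for a puncture $p$, so the face is the inside of the innermost loop at $p$. All other faces are compact disks.\medskip

{\bf Lemma 5.} {\em In the cover of a standard diagram the following hold.

{\rm(a)} The face labels are distinct and separated.

{\rm(b)} If two faces have labels $K+i$ and $K+j$, then both border the white region labelled $K$, or $K+i+j$ labels a black region. The former holds if some third face has a label $K+k$.

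{\rm(c)} The sides of a white region belong to distinct points of $P$ and follow their cyclic order.}\medskip

{\em Proof.} For $m=1$ this is clear. Let $m\ge2$. By induction, the white regions have distinct labels.

Take a connected, relatively compact open set $\Omega$ in the cover, and keep only the strands meeting it. They are finitely many and have finitely many crossings. So they form a reduced diagram in a disk, with terminal ends in the order of $P$. Normalize its levels to agree with the old ones on $\Omega$.

Raise the regions of lowest level as long as this level is below $m-1$. Then apply the mirror operation to the regions of highest level as long as it exceeds $m+1$. The move (M4) is permitted, since both sides of every strand meet $\Omega$. All these moves can be made away from any given compact part of $\Omega$. Hence every compact part of our diagram is a part of a reduced plabic graph in a disk.

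The labels of that graph fold to ours, up to adding a fixed vector. Since the strands of one point are nested, equal or neighboring vectors come from equal or neighboring sets. Now apply Fact~1, choosing $\Omega$ to contain the compact faces and the sides in question. This gives (a), (b) and (c). For a noncompact face $me_p$ we use in addition that it is the only face with this label and that it borders the region $(m-1)e_p$. \hfill$\Box$\medskip

{\em Proof of Theorem 1.} 1. {\em Extension.} We show by induction on $m$ that every invariant separated system in $\mathcal D_m$ consists of face labels of a standard diagram. This is clear for $m=1$.

Let $\mathcal C\subset\mathcal D_{m+1}$ be invariant and separated. By Proposition~1 and induction, it lies over the set $\mathcal B$ of face labels of a standard diagram of level $m$. In each white region $K$ of the cover, draw a chord between the sides $i$ and $j$ whenever $K+i+j\in\mathcal C$. By Lemma~5(c) and the separation of $\mathcal C$, these chords do not cross.

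The family of chords is invariant, so it projects to disjoint simple arcs, up to homotopy. Extend them to a triangulation $\Theta$ of all white regions, and use $\Theta$ to build a standard diagram of level $m+1$. Denote its set of face labels by $\mathcal C(\mathcal B,\Theta)$.

Let $a\in\mathcal C$. If $a=(m+1)e_p$, it labels the inside of a new curve. Otherwise $a=K+i+j$ with $K+i,\,K+j\in\mathcal B$. By Lemma~5(b), either $a$ labels an old black region or it corresponds to a chord. In both cases $a\in\mathcal C(\mathcal B,\Theta)$. This completes the induction.

By Lemma 5(a), a maximal system is therefore the whole set of face labels of a standard diagram. Its orbits correspond to the faces on $\Sigma$.\smallskip

2. {\em The rank.} Let $\lambda(U)$ be the level of a region, and $\lambda(x)$ the middle level at a crossing $x$. For a diagram on $\Sigma$ put
$$\rho=\sum_U\chi(U)\bigl(1-(\lambda(U)-r)^2\bigr)+\sum_x(\lambda(x)-r)^2 .$$
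For a standard diagram of level $r$, this is the number of faces minus $n_0$.

Consider a move at a region of level $r+u$. The move (M1) changes $\rho$ by
$$(1-u^2)+(1-(u+2)^2)+2(u+1)^2=0,$$
and (M2) changes it by the opposite amount. The move (M3) preserves $\rho$, because $1-u^2+3(u+1)^2=1-(u+3)^2+3(u+2)^2$. The move (M4), used in passing from level $m$ to $m+1$, adds $2(r-m)$. At that step it is applied as many times as there are arcs.

The empty diagram has $\rho=\chi(\Sigma)(1-r^2)$. Adding a loop does not change $\rho$. The $t$-th arc at a boundary point contributes
$$1-(r-t)^2+\sum_{m=t}^{r-1}2(r-m)=r-t+1 .$$
Summing over $t\le d_p$ and over $p$ gives the stated rank. In particular, the face labels of every standard diagram form a maximal system.\smallskip

3. {\em Mutations.} We again use induction on the level. At level $1$ there is only one maximal system. Fix a standard diagram for each maximal $\mathcal B\subset\mathcal D_m$. By construction $\mathcal C(\mathcal B,\Theta)$ lies over $\mathcal B$. By step~1, every maximal system lying over $\mathcal B$ has this form. Ideal triangulations are connected by flips \cite{FST}, and a flip of $\Theta$ is a mutation of $\mathcal C(\mathcal B,\Theta)$. So the maximal systems over a fixed $\mathcal B$ are connected.

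It remains to find a maximal system lying over both $\mathcal B$ and $\mathcal B'$, where $\mathcal B'$ is obtained by a mutation replacing $a=K+i+k$ by $K+j+l$. For $s\in(l,j)$ with $s\ne i$, the vector $K+k+s$ is not separated from one of $K+l+i$, $K+i+j$. Hence $l,i,j$ are consecutive sides of the white region $K+k$. Likewise $j,k,l$ are consecutive sides of $K+i$.

Draw the chord $jl$ in both regions. Each chord cuts off the single side facing $a$, and ends on sides that face no translate of $a$. So these chords and their translates do not cross. Include them in $\Theta$.

Then $\mathcal C(\mathcal B,\Theta)$ contains $K+j+k+l$ and $K+l+i+j$. A vector $a+s$ is separated from both only if $s\in\{j,l\}$. Each of $a+j$, $a+l$ lies over $\mathcal B\cap\mathcal B'$. Thus $\mathcal C(\mathcal B,\Theta)$ lies over $\mathcal B'$ as well. \hfill$\Box$

\section{Proof of Theorem 2}

On a closed surface there is no lowest level from which to start an induction. Instead we show that a maximal system is connected and has no holes. We drop the bounds $0\le a\le\mu$ throughout, and recover them at the end.

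Let $z$ lie on no lift. Since $\Lambda$ fills, the ray from $z$ to any boundary point $\eta$ crosses infinitely many lifts. The level of $v_y$ is bounded in $y$. So infinitely many of these lifts have $z$ on their left (the \emph{first kind}), and infinitely many have $z$ on their right (the \emph{second kind}). The forward endpoints of the two kinds approach $\eta$ from opposite sides; say, the first kind from before $\eta$.

In particular, $|v_z-v_{\gamma^nz}|_1\to\infty$ for $\gamma\ne1$. Hence $\Gamma$ acts freely on vectors.\medskip

{\bf Lemma 6.} {\em For any vectors $a,v$ and any $N$, there is a finite set $E\subset\Gamma a$ such that only finitely many vectors $w$ with $|w-v|_1\le N$ are separated from $E$.}\medskip

{\em Proof.} Increasing $N$, we may assume that $v=v_z$ and $|a-v_z|_1\le N$. Fix a boundary point $\zeta$. Choose a set $A$ of $2N+1$ lifts of the first kind for $\zeta$. Choose $\eta$ slightly after $\zeta$, so that the ray to $\eta$ still crosses them. For $\eta$, choose a set $B$ of $2N+1$ lifts of the first kind ending in $(\zeta,\eta)$, and a set $B'$ of $2N+1$ lifts of the second kind ending just after $\eta$.

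Take $\gamma$ such that all these lifts separate $\gamma z$ from $z$. This holds when $\gamma z$ is close to $\eta$. Then $v_z-v_{\gamma z}$ is positive on $A\cup B$ and negative on $B'$. The vector $w-\gamma a$ differs from it in at most $2N$ entries, so it keeps the same sign somewhere in each of $A,B,B'$.

Let $O$ be an open arc around $\zeta$ between $A$ and $B$. If $w$ is separated from $\gamma a$, then $w\ge\gamma a$ on $O$. Exchanging the two kinds, we find $\gamma'$ such that separation from $\gamma'a$ forces $w\le\gamma'a$ near $\zeta$. Finitely many such neighborhoods cover the circle. Let $E$ consist of the corresponding vectors $\gamma a,\gamma'a$. Separation from $E$ confines the support of $w-v_z$ to a fixed finite set. \hfill$\Box$\medskip

Let $\mathcal M$ be nonempty and maximal among the invariant separated systems with levels $r-1$ and $r$. By Lemma~6, only finitely many free vectors lie within a bounded distance of a given vector. Within that distance, freeness can be tested on a finite part of $\mathcal M$. So Lemma~1 holds for $\mathcal M$. By Lemma~2(a) and maximality, $a-i\in\mathcal M$ whenever $i$ is removable from $a$ and $(a,i)$ is not dominated.

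Call a pair $(a,g)$ of distinct members of equal level \emph{tight} if no other member lies between them. A vector $c$ between $a$ and $g$ has $|c-a|_1=2\max h_{ac}\le|g-a|_1$. Hence any pair of equal level can be refined to a finite chain of tight pairs.\medskip

{\bf Lemma 7.} {\em Let $(a,g)$ be tight and $I(a,g)=[q,p]$. If the level is $r$, then $g-q$ and $a-p$ belong to $\mathcal M$. If it is $r-1$, then $a+q$ and $g+p$ belong to $\mathcal M$.}\medskip

{\em Proof.} We show that $g-q\in\mathcal M$ at level $r$. The other assertions follow by reversing the circle or negating all vectors.

Let $i$ be the last element of $(q,p]$ removable from $a$. By Lemma~3, $K=a-i$ belongs to $\mathcal M$. We first find $j\in[q,i)$ with $K+j$ free.

Lemma 1 gives $j_1$ before $i_1$ in $[q,p]$ such that $a-i_1$ and $c=a-i_1+j_1$ are free. If $i_1=i$, take $j=j_1$. Otherwise $i_1$ precedes $i$. Let $\mathcal M_0$ consist of $K$, $c$, and a finite part of $\mathcal M$ testing freeness near $K$. Let $P_0$ be the set of positions where members of $\mathcal M_0$ differ, and let $x$ be the successor of $i$ in $P_0$. Put
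$$g'=K+N\sum_{y\in P_0}(e_x-e_y).$$
For large $N$, this vector exceeds each member of $\mathcal M_0$ only at $x$, so it is separated from $\mathcal M_0$. Also $I(K,g')=[x,i]$. By Lemma~1 there is $j\ne i$ such that $K+j$ is free and separated from $c$. Since $K+j-c=e_j-e_{j_1}+e_{i_1}-e_i$, we get $j\in[j_1,i)$, as required.

Now consider all pairs $(K,j)$ with the following properties: $K\in\mathcal M$ has level $r-1$, the vector $b=K+j\ne a$ is free and lies between $a$ and $g$, and $I(a,b)$ begins at $j$. We have just found one, and there are finitely many. Choose one with $h_{ab}$ maximal. If $b\in\mathcal M$, then $b=g$ and $j=q$, and we are done.

Suppose that $b\notin\mathcal M$. Apply Lemma 2 to the negated vectors on the reversed circle. We get a member $K'\ne K$ of level $r-1$ and an element $l\ne j$ such that $[l,j]$ is disjoint from $I(K,K')$, and $K'+l$, $K+l$, $K'+j$ are free.

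If $l\in[q,j)$, take the pair $(K,l)$. This adds $1$ to $h_{ab}$ on $[l,j)$, where $h_{ab}=0<h_{ag}$. So maximality is contradicted.

Otherwise $q\in(l,j]$. Cut the circle just before $q$. The vector $g-K'$ agrees with $g-K$ at $q$, so it is positive there. We claim that it equals $e_q$ or its last nonzero entry is negative. On $[l,q)$ it agrees with $g-b$. If it has a nonzero entry there, the claim follows because $g-b$ has its positive entries first. If not, the claim follows from the separation of $g$ and $K'+l$.

Put $b'=K'+j$. If $j=q$, the claim shows that $g-b'$ has its positive entries first. If $j\ne q$, then $g-b'$ begins with a positive entry and ends with a negative one, with the same conclusion. Moreover, $h_{ab'}=h_{ab}+h_{KK'}$, and the last term vanishes at the cut and on $[q,j]$. So $(K',j)$ is one of our pairs, again contradicting maximality. \hfill$\Box$\medskip

{\bf Proposition 2.} {\em Any two members of $\mathcal M$ of level $r$ are joined by a chain of neighbors in $\mathcal M$.}\medskip

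{\em Proof.} Let $(a,g)$ be tight, with $I(a,g)=[q,p]$. We show that $a,g$ are neighbors. By Lemma~7, $K=a-p$ and $K^*=g-q$ lie in $\mathcal M$. If $K=K^*$, we are done.

Otherwise take a tight pair $(K,K_1)$ with $K_1$ between $K$ and $K^*$. The function $h_{KK^*}$ is $h_{ag}$ minus the indicator of $[q,p)$. So $I(K,K_1)$ begins at some $q_1\in[q,p)$. By Lemma~7, $a-p+q_1\in\mathcal M$. This neighbor of $a$ lies between $a$ and $g$, so it equals $g$. \hfill$\Box$\medskip

{\em Proof of Theorem 2.} The vectors $v_z$ are pairwise separated. Indeed, the positive and the negative entries of $v_z-v_{z'}$ lie on different sides of the geodesic through $z$ and $z'$. So a nonempty invariant separated system exists at some level. By Lemma~7, one exists at every level.

Let $\mathcal C$ be maximal among the invariant separated systems of level $r$. Extend it to a system $\mathcal M$ as above; this adds no vector of level $r$. Unfold $\mathcal C$, and place the countably many elements on a circle in their cyclic order. This defines the tiling $T=T(\mathcal C)$ up to translation. By Lemma~6 it is locally finite, by Fact~1 its finite parts are embedded in the plane, and by Proposition~2 it is connected.\smallskip

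1. {\em $T$ is simply connected.} Let $Z$ be a simple cycle in $T$. Let $\mathcal I$ consist of the sets of level $r$ that are separated from the vertices of $Z$ and lie inside or on $Z$.

The system $\mathcal I$ is finite. Indeed, let an element $s$ belong to all vertices of $Z$ or to none, and let $X\in\mathcal I$. In a maximal finite tiling containing $Z$ and $X$, the strand of $s$ separates the sets containing $s$ from the others. It starts at the boundary and does not cross $Z$. So $X$ agrees with $Z$ at $s$.

Extend $\mathcal C\cap\mathcal I$ to a maximal system in a finite Grassmannian, and let $\mathcal B$ be its part in $\mathcal I$. Then $\mathcal B$ tiles the inside of $Z$. By Fact~4, each $X\in\mathcal B$ is separated from $\mathcal C$, and hence so are its translates.

Suppose that $X$ is not separated from $\gamma X$. Then $\gamma^nX$ is not separated from $\gamma^{n+1}X$ for any $n$. By Fact~4, all $\gamma^nX$ lie in $\mathcal I$, which is impossible. So the orbit of $X$ is separated. By maximality, $X$ folds to a member of $\mathcal C$. Folding fixes $Z$ and sends each cell of $T(\mathcal B)$ into a cell, edge or vertex of $T$. Hence $Z$ is contractible in $T$.\smallskip

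2. {\em $T/\Gamma$ is the surface.} The complex $T$ has no nonzero $2$-cycles, so it is contractible. The group $\Gamma$ acts freely on it. Thus $T/\Gamma$ is homotopy equivalent to $\Sigma$, and carries a nonzero $2$-cycle.

The link of each vertex is a subgraph of a circle. So if the cycle involves a cell at a vertex, then the link is a whole circle and the cycle involves all cells at that vertex. By connectedness, $T/\Gamma$ is a closed surface. By the Dehn--Nielsen--Baer theorem, we may identify $T$ equivariantly with the universal cover of $\Sigma$.\smallskip

3. {\em Purity.} For finitely supported $u,v$ with sum zero, put
$$\omega(u,v)=\sum_{i<j}\bigl(u(i)v(j)-u(j)v(i)\bigr).$$
This does not depend on where the circle is cut. Hence $A(a,b,c)=\omega(b-a,c-a)$ is a $\Gamma$-invariant $2$-cocycle on the full simplex spanned by the vectors of level $r$. That simplex is contractible, so $A$ defines a class $\alpha_r\in H^2(\Sigma;\mathbb Z)$ which does not depend on $\mathcal C$.

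Triangulate the cells of $T/\Gamma$ by diagonals. A clockwise triangle has the form $(K+i,K+j,K+k)$ or $(L-i,L-j,L-k)$, with $i,j,k$ cyclically ordered. On both, $A=1$. So there are $|\langle\alpha_r,[\Sigma]\rangle|$ triangles, and Euler's formula gives
\begin{equation}
|\mathcal C/\Gamma|=\chi(\Sigma)+\tfrac12\,|\langle\alpha_r,[\Sigma]\rangle| .
\end{equation}

4. {\em The diagram.} In each cell, join the midpoints of consecutive sides. This gives an alternating diagram whose faces are the vertices of $T$. Every compact part of $T$ is a part of a maximal finite tiling, so the diagram is reduced.

Fix $p\in P$ and $t\in\mathbb Z$. Let $W$ be the union of the strands separating the vertices with $a(p)\ge t$ from the others. There are finitely many orbits of vertices. So $a(p)=\mu(p)$ far to the left of $p$, and $a(p)=0$ far to the right. Hence $W$ consists of disjoint lines at a bounded distance from $p$, with alternating directions. Their number is odd if $1\le t\le\mu(p)$, and even otherwise.

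Suppose that $W$ contains two lines $\sigma,\sigma'$. Since $\Lambda$ fills and is homologous to zero, some lifts cross $p$ in each of the two directions. So one strand meets $\sigma$ and later $\sigma'$, and another meets $\sigma'$ and later $\sigma$. Pass to a maximal finite tiling containing a large enough part of $T$. There the relevant pieces of $\sigma$ and $\sigma'$ are disjoint pieces of a single strand, and one precedes the other. This contradicts reducedness.

Thus $W$ is a single line if $1\le t\le\mu(p)$, and is empty otherwise. So the curves of the diagram are homotopic to those of $\Lambda$, and $\mathcal C$ is its set of face labels. In particular, $\mathcal C\subset\mathcal D_r$. Therefore the maximal systems in $\mathcal D_r$ are exactly the systems $\mathcal C$ considered above. \hfill$\Box$\medskip

{\bf Remark.} Our argument does not cover families $\Lambda$ that fail to fill. For them Lemma~6 breaks down, and the tiling can have infinite cells.\medskip

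{\bf Conjecture.} {\em Theorem 2 holds for every nonempty family $\Lambda$ homologous to zero.}

\end{document}
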